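# The existence of the Viterbi process is undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a hidden Markov model with positive parameters, the smoothing distributions forget their boundary conditions at an explicit exponential rate. A long line of work asks when the Viterbi path also forgets, and so converges to a limit called the Viterbi process. We prove that this property has no effective characterization. It is undecidable for stationary models with a fixed number of hidden states, two observable symbols and strictly positive rational parameters. No effective list of sufficient conditions, or of necessary ones, can be complete. Even when the Viterbi process exists, its decoding lag has no computable bound, and no algorithm can tell whether the error rate of the resulting two-class segmentation is at most 1% or at least 99%. In the second part we consider pairwise Markov models that forget exponentially fast almost surely. We show that it is undecidable whether their filter forgets uniformly in the observations, and whether the observed process is a $g$-measure.

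## 1 Introduction

Let $Z=\{(X_t,Y_t)\}_{t\ge1}$ be a Markov chain on $\mathcal X\times\mathcal Y$, where $\mathcal Y$ is finite and only $X$ is observed. Such a chain is called a *pairwise Markov model* (PMM). Its best known special case is the *hidden Markov model* (HMM). Lember and Sova [18] proved that a positive Harris PMM satisfying two assumptions, **A1** and **A2**, forgets exponentially fast: for $l\le s\le t$,

$$\sup_{n\ge t}\big\|P(Y_{t:\infty}\in\cdot\mid X_{l:n})-P(Y_{t:\infty}\in\cdot\mid X_{s:n})\big\|_{\rm TV}\le C_s\alpha^{t-s}\quad\text{a.s.}\tag{1}$$

Here $\alpha<1$, $C_s$ is a finite random variable, and $\|\cdot\|_{\rm TV}$ is the $\ell^1$ norm. Assumption **A1** asks for observation strings along which every possible first hidden state can be joined to every possible last one. Assumption **A2** makes these strings occur. Both can be checked from the parameters. We ask whether checkable conditions exist for two other forms of forgetting.

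The first concerns the *Viterbi path* $v(x_{1:n})$, the hidden path of largest posterior probability. One new observation can change all of its coordinates. If

$$V_t=\lim_{n\to\infty}v_t(X_{1:n})$$

exists a.s. for every $t$, then $V$ is called the *Viterbi process*. The asymptotic theory of Viterbi segmentation rests on this limit. A variant of **A1** appears among the known sufficient conditions for its existence, which Lember and Sova read as a sign that **A1** expresses the right kind of mixing.

Our first main result (Theorem 3.1) shows that the search for such conditions cannot be completed. There is an integer $K$ for which the following hold among stationary HMMs with $K$ hidden states, two observable symbols and strictly positive rational parameters.

- No algorithm decides whether the Viterbi process exists.
- No algorithm lists the models that have a Viterbi process, and none lists the models that lack one.
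- No algorithm decides whether there is a *barrier*, that is, a string of observations which forces the Viterbi path through a given state.

Every model in this class satisfies **A1** and **A2**, and satisfies (1) with explicit deterministic constants.

The idea is as follows. The hidden chain consists of several copies of one device, and moving between copies is expensive. The copies give exactly the same best score to every stretch of data, unless the stretch spells out a halting computation of a counter machine. If the machine does not halt, the copies stay tied and the last observation decides between them. If it halts, the computation eventually appears in the data and breaks the tie. The obstacle is positivity. It keeps the Viterbi scores of all states within a bounded distance of each other, which seems to leave no room for an unbounded counter. We store the counter value $N$ as $N\ln2$ modulo $\ln3$.

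The second form of forgetting is the uniform one, in which the bound must hold for all observations. Our second main result (Theorem 3.2) states that uniform forgetting of the filter is undecidable among finite rational PMMs satisfying **A1** and **A2**. The same is true of the continuity of $P(X_1\in\cdot\mid X_{-\infty:0})$ as a function of the past, which is the $g$-measure property.

These are worst-case results. The models of Theorem 3.1 have exactly tied parameters, and $K$ is large. Theorem 3.2 concerns filters and allows any rate. We do not settle whether one can decide that (1) holds with a deterministic constant.

**Relation with the previous work.** Caliebe and Rösler [5] constructed the Viterbi process under a domination condition. Lember and Koloydenko [15] weakened that condition, and Lember and Sova [16, 17] weakened it further and extended the theory to PMMs. These proofs all construct barriers. With two states and distinct emission distributions, an irreducible aperiodic HMM always has a Viterbi process [12]. An example without one, based on a reducible hidden chain, is given in [16]. Continuous state spaces are treated in [7, 24] under convexity-type assumptions.

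The Viterbi recursion is a product of max-plus matrices. Krob [13] proved that the comparison of max-plus automata is undecidable, and our use of parallel tracks that detect a faulty computation follows the proof of Almagor, Boker and Kupferman [1]. Daviaud, Guillon and Merlet [9] showed that the ultimate rank of a set of max-plus matrices is not computable. They also showed that it becomes computable when all entries are finite rational numbers. These undecidability proofs need infinite entries, which correspond to zero probabilities, so they do not apply to positive models. We use instead the fact that logarithms of rational probabilities can be incommensurable. Storing a counter as an irrational rotation is an idea that Miller [21] used for timed automata. We need a version in which every test is a strict inequality.

Conditions under which a function of a Markov chain is a $g$-measure or a Gibbs measure go back to Harris [11]; see [2, 6, 25]. Theorem 3.2 shows that the $g$-measure property has no decidable characterization. Its proof adapts the matrices that Blondel and Tsitsiklis [4] used for the boundedness of matrix products.

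**Applications in segmentation.** Let $A\subset\mathcal Y$, and suppose that the task is to decide at each time whether $Y_t\in A$. The smallest possible asymptotic error rate is

$$R=E\min\{P(Y_0\in A\mid X_{-\infty:\infty}),\,P(Y_0\notin A\mid X_{-\infty:\infty})\}.$$

Suppose that the transition probabilities lie between $p_->0$ and $p_+$. Conditioning on $X_{-L:L}$ alone then changes $R$ by at most $4(1-p_-/p_+)^L$, by the standard Dobrushin bound [8, Section 4.3]. So $R$ can be computed to any accuracy. The corresponding quantity for the Viterbi path is

$$R_V=\lim_{n\to\infty}\frac1n\sum_{t=1}^n\big|\mathbb I_A(v_t(X_{1:n}))-\mathbb I_A(Y_t)\big|.$$

Limits of this kind are established in [14]. Corollary 3.2 shows that $R_V$ cannot be approximated even crudely. It also shows that no algorithm can choose a safe lag for online Viterbi decoding.

## 2 Preliminaries

**The model and some basic notation.** We write $a_{l:n}=(a_l,\dots,a_n)$. An HMM is given by an initial law $\pi$, a transition matrix $(p_{ij})$ and emission probabilities $f_j(x)$, so that

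$$p(x_{1:n},y_{1:n})=\pi(y_1)f_{y_1}(x_1)\prod_{t=2}^np_{y_{t-1}y_t}f_{y_t}(x_t).$$

We call the model *positive* or *rational* when all these parameters are. In a positive model, every finite word occurs in $X$ infinitely often a.s.

**Viterbi paths and barriers.** Let $\mathcal V(x_{1:n})$ be the set of maximizers of $p(x_{1:n},\cdot)$. The following two notions make our results independent of how ties are broken.

- A model is *convergent* if a.s., for every $t$, the set $\{y_{1:t}:y_{1:n}\in\mathcal V(X_{1:n})\}$ is the same for all large $n$. The lexicographically first Viterbi path then converges, so the Viterbi process exists.
- A model is *divergent* if a.s. there are no $t$ and $i$ such that, for all large $n$, some path in $\mathcal V(X_{1:n})$ has $y_t=i$. No tie-breaking rule then gives a Viterbi process.

A *best path* from $i$ to $j$ along a word $b_{1:M}$ is a maximizer of $\prod_{t=1}^Mp_{y_{t-1}y_t}f_{y_t}(b_t)$ subject to $y_0=i$ and $y_M=j$. The word is a *barrier* if, for some $0<t<M$ and some state $y$, all best paths between all pairs of states have $y_t=y$. For positive models, such a word is a strong barrier in the sense of [16]. A positive model with a barrier is convergent, because each occurrence of the barrier fixes the Viterbi paths up to that time.

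**Counter machines.** A counter machine has $d$ nonnegative integer counters and finitely many instructions. One instruction is initial and one, $\iota_{\rm halt}$, stops the machine. Each of the others has one of two forms:

- increase counter $i$ and go to $\iota'$;
- if counter $i$ is zero go to $\iota'$, and otherwise decrease it and go to $\iota''$.

Let $\mathsf{HALT}$ be the set of $k\ge0$ such that the machine stops when started with counters $(k,0,\dots,0)$. We fix a machine for which $\mathsf{HALT}$ is complete among the computably enumerable sets [22]. Thus $\mathsf{HALT}$ is undecidable, and its complement is not computably enumerable.

**From costs to models.** It is easier to work with additive costs than with normalized probabilities. Fix a finite set $\mathcal L$ of *labels* and an integer $m\ge2$, and let $W=\{0,1\}^m$. For binary data $x_{1:n}$, define the *window* $\omega_t=x_{t-m+1:t}\in W$, with $x_t=0$ for $t\le0$. Given functions $c_0$ and $c$, the *cost* of a labelling $l_{1:n}$ is

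$$c_0(\omega_1,l_1)+\sum_{t=2}^nc(\omega_{t-1},l_{t-1};\omega_t,l_t).\tag{2}$$

Adding a constant to $c_0$ or $c$ does not change the minimizers. The next proposition is proved in the Appendix.

**Proposition 2.1.** *Given $\mathcal L$, $m$ and $C$, there is a $K_0$ with the following property. Let $K\ge K_0$, and let $c_0,c$ take values in $[0,C]$ and have rational exponentials. Then one can compute a stationary positive rational HMM with $\mathcal X=\{0,1\}$ and $K$ states, whose state space contains $W\times\mathcal L$, such that:*

*(i) $\mathcal V(x_{1:n})$ consists exactly of the paths $(\omega_t,l_t)_{t\le n}$ for which $l_{1:n}$ minimizes (2).*

*(ii) There is an $M_0\ge1$ such that every best path has the form $(\omega_t,l_t)$ outside its first and last $M_0$ times. On that stretch, its labels minimize the cost given the first and last of them.*

*(iii) $\pi(W\times\mathcal L)\le1/100$.*

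## 3 Undecidability of forgetting

### 3.1 Counting in a bounded interval

Put $\lambda=\ln2$ and $\mu=\ln3$. For real $u$, let $\langle u\rangle\in[0,\mu)$ be its residue modulo $\mu$, and let $\|u\|$ be its distance to $\mu\mathbb Z$. Since $\lambda/\mu$ is irrational, $\|N\lambda\|>0$ for every integer $N\ne0$, and the numbers $\langle N\lambda\rangle$, $N\ge1$, are dense in $[0,\mu)$.

Fix an input $k$. We use a real register $r=(e,u_1,\dots,u_d)$. The coordinate $u_i$ encodes counter $i$, and $e$ is a tolerance that is chosen before the computation begins. Set

$$r^0=(0,\langle k\lambda\rangle,0,\dots,0),\qquad \eta_k=\min_{1\le N\le k+1}\|N\lambda\|.$$

Let $I$ consist of the instructions and one extra control state $\iota_{\rm in}$. The finite alphabet $\Sigma$ is listed below. Each letter $\sigma$ leads from one control state to another, tests the register, and then adds a vector $\Delta_\sigma$ to it. In the table, $j\in\{0,1\}$, and $i$ is the counter used by the instruction $\iota$.

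| Letter | Leads | Tests | Change |
|---|---|---|---|
| $(\mathrm{tune},j)$ | from $\iota_{\rm in}$ to $\iota_{\rm in}$ | none | add $\lambda-j\mu$ to $e$ |
| $\mathrm{start}$ | from $\iota_{\rm in}$ to the initial instruction | $0<e<\eta_k$ | none |
| $(\iota,+,j)$ | along the increment $\iota$ | $e<u_i+\lambda-j\mu<\mu-e$ | add $\lambda-j\mu$ to $u_i$ |
| $(\iota,-,j)$ | along the nonzero branch of $\iota$ | $e<u_i<\mu-e$ | add $j\mu-\lambda$ to $u_i$ |
| $(\iota,0)$ | along the zero branch of $\iota$ | $-e<u_i<e$ | none |

Every inequality in the table has the form

$$\psi(r)+\gamma>0,\qquad \psi\in\Psi:=\{\pm e\}\cup\{\pm u_i\pm e:\ i\le d\},\tag{3}$$

with $\gamma\in\mathbb Z\lambda+\mathbb Z\mu$ and $|\gamma|\le2\mu$. No letter uses the same linear form $\psi$ twice.

A word over $\Sigma$ is *well formed* if it describes a path in $I$ from $\iota_{\rm in}$ to $\iota_{\rm halt}$. It is *valid* if it is well formed and passes all its tests when the register starts at $r^0$. It is *bounded* if all coordinates of the register stay in $[0,\mu)$.

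**Lemma 3.1.** *If a valid word exists, then $k\in\mathsf{HALT}$, and the word is at least as long as the computation on input $k$. If $k\in\mathsf{HALT}$, then a bounded valid word exists.*

**Proof.** Consider a valid word. After the letter $\mathrm{start}$, the tolerance $e>0$ is fixed. Let $N_1,\dots,N_d$ be integers that begin at $(k,0,\dots,0)$ and change by $\pm1$ as the letters indicate. Then $u_i\equiv N_i\lambda\pmod\mu$ at all times. We claim that throughout,

$$N_i\ge0,\qquad\text{and}\qquad\|N\lambda\|>e\ \text{ for }1\le N\le N_i.\tag{4}$$

This holds initially because $e<\eta_k$. The test of an increment gives $\|(N_i+1)\lambda\|>e$, so (4) is preserved. The test of a decrement gives $\|N_i\lambda\|>e$, so $N_i\ne0$, and (4) is again preserved. A zero test gives $\|N_i\lambda\|<e$, which by (4) forces $N_i=0$. Hence every branch is taken correctly, and the word follows the true computation until it stops.

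Conversely, suppose the machine stops, and let $\bar N\ge k$ bound all its counter values. Choose $L\ge1$ with

$$0<\langle L\lambda\rangle<\min_{1\le N\le\bar N+1}\|N\lambda\|.$$

Write $L$ tuning letters, then $\mathrm{start}$, then the letters of the computation. Since $\lambda<\mu$, each $j$ can be chosen so that the register stays in $[0,\mu)^{d+1}$. During the computation we then have $e=\langle L\lambda\rangle$ and $u_i=\langle N_i\lambda\rangle$. So $u_i=0$ when $N_i=0$, and $e<u_i<\mu-e$ otherwise. All tests are passed. ∎

### 3.2 Detecting invalid words

Add an idle letter $\circ$ to the alphabet. A word over $\Sigma\cup\{\circ\}$ is called valid, or bounded, if it is so after the idle letters are deleted. Let

$$Q=\Psi\cup I\cup\{\top,z\}.$$

A *run* on a word $w_{1:L}$ is any sequence $q_{0:L}$ in $Q$. It has two costs, one for each sign:

$$\mathrm{in}(q_0)+\sum_{t=1}^Lc_{w_t}(q_{t-1},q_t)+\mathrm{out}^\pm(q_L).$$

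The terms are defined as follows, for $\sigma\in\Sigma$.

1. For $\psi\in\Psi$, set $\mathrm{in}(\psi)=\psi(r^0)$ and $c_\sigma(\psi,\psi)=\psi(\Delta_\sigma)$. If $\sigma$ carries the test (3), set $c_\sigma(\psi,\top)=\gamma$.
2. Set $\mathrm{in}(\iota_{\rm in})=0$, and $\mathrm{out}^\pm(\iota)=0$ for $\iota\in I\setminus\{\iota_{\rm halt}\}$. If $\sigma$ leads from $\iota$ to $\iota'$, set $c_\sigma(\iota,\iota')=0$, and $c_\sigma(\iota'',\top)=0$ for all $\iota''\in I\setminus\{\iota\}$.
3. Set $c_\sigma(\top,\top)=\mathrm{out}^\pm(\top)=0$.
4. Set $\mathrm{in}(z)=c_\sigma(z,z)=\mathrm{out}^+(z)=0$.
5. Set $c_\circ(q,q)=0$ for all $q\in Q$.

Every term not listed equals $H=13\mu$ and is called a *jump*. All listed terms are at most $2\mu$ in absolute value.

The states in $\Psi$ watch for a failed test, and those in $I$ watch for a malformed word. The state $\top$ means that an error has been reported. The two signs differ in one place only: $\mathrm{out}^+(z)=0$, while $\mathrm{out}^-(z)=H$. Let $F^\pm(w)$ be the minimal costs, so that $F^+\le F^-$.

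**Lemma 3.2.** *If $w$ is not valid, then $F^+(w)=F^-(w)$. If $w$ is valid and bounded, then $F^+(w)=0<F^-(w)$, and $F^+(w)$ is attained only by the run that stays in $z$.*

**Proof.** Let $w$ be invalid. If it is not well formed, the run from $\iota_{\rm in}$ that follows rule 2 either reaches $\top$ or ends in $I\setminus\{\iota_{\rm halt}\}$. Its cost is $0$. Otherwise some test (3) fails. The run that stays in $\psi$ until that letter and then moves to $\top$ has cost $\psi(r)+\gamma\le0$. In both cases $F^-(w)\le0$.

Now take a run whose two costs differ. It ends in $z$. If it stays in $z$ throughout, its $+$ cost is $0\ge F^-(w)$. If not, its last entry into $z$ is a jump. Send it to $\top$ at that step instead, and keep it there. The $-$ cost of the new run is at most the $+$ cost of the old one. Hence $F^-(w)\le F^+(w)$.

Next let $w$ be valid and bounded, and consider a run with $h$ jumps. If $h=0$, the run cannot start in $\iota_{\rm in}$, since it would then end in $\iota_{\rm halt}$, where the exit is a jump. There are two remaining possibilities. The run may stay in $z$, which is free of jumps only for the sign $+$. Or it follows some $\psi$ and moves to $\top$ at a test, at total cost $\psi(r)+\gamma>0$.

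If $h\ge1$, the jumps divide the other terms into at most $h+1$ stretches. Along a bounded word we have $|\psi(r)|<2\mu$. The nonzero terms in one stretch sum to a value of $\psi$, or a difference of two values of $\psi$, plus at most one constant $\gamma$. So each stretch costs at least $-6\mu$, and the run costs at least

$$13\mu h-6\mu(h+1)>0.\qquad∎$$

The penalty $H$ does not depend on $k$ or on the length of the computation. This is what allows a positive model of fixed size.

### 3.3 Undecidability results for the Viterbi path

**Reading binary data.** Enumerate $\Sigma=\{\sigma_1,\dots,\sigma_{|\Sigma|}\}$ and take $m=|\Sigma|+2$. The window $\omega_t$ determines a letter $\xi_t$. It is the separator $\#$ if the window ends in $11$, it is $\sigma_j$ if the window ends in $10^j1$, and it is $\circ$ otherwise.

Let $t_0=1$, and let $t_1<t_2<\cdots$ be the times $t\ge2$ with $\xi_t=\#$. The $i$-th *block* occupies the times $t_{i-1},\dots,t_i-1$ and carries the word $w^i=\xi_{t_{i-1}+1:t_i-1}$. It is *complete* at time $n$ if $t_i\le n$. The binary string

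$$11\;0^{j_1}1\;0^{j_2}1\cdots0^{j_L}1\;1$$

produces a complete block that carries $\sigma_{j_1}\cdots\sigma_{j_L}$ with idle letters inserted. Define

$$G_n=\sum_{i:\,t_i\le n}\big(F^-(w^i)-F^+(w^i)\big).$$

All its terms are nonnegative. Lemmas 3.1 and 3.2 give the following, in any positive model.

- If $k\notin\mathsf{HALT}$, then $G_n=0$ for all $n$.
- If the machine stops after $T$ steps, then $G_n=0$ for $n\le T$, and $G_n\to\infty$ a.s.

For the last claim, a fixed bounded valid block occurs infinitely often and adds the same positive amount each time.

**Competing copies.** Let $S$ be a finite set of *copies*, with a nonempty subset $S^+$. The copies in $S^+$ have sign $+$, and the others have sign $-$. Let $\phi:\{0,1\}\times S\to\{0,\lambda,2\lambda\}$, and put $D=3\lambda$. The label set is $\mathcal L=S\times Q$. Write $c^s_\xi=c_\xi$ for $\xi\ne\#$, and

$$c^s_\#(q,q')=\mathrm{out}^{\operatorname{sign}(s)}(q)+\mathrm{in}(q').$$

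A labelling $(s_t,q_t)_{t\le n}$ is given the cost

$$\mathrm{in}(q_1)+\sum_{t=2}^n\Big(c^{s_t}_{\xi_t}(q_{t-1},q_t)+D\,\mathbb I\{s_t\ne s_{t-1}\}\Big)+\phi(x_n,s_n).\tag{5}$$

This has the form (2), because

$$\phi(x_n,s_n)=\phi(x_1,s_1)+\sum_{t=2}^n\big(\phi(x_t,s_t)-\phi(x_{t-1},s_{t-1})\big).$$

All terms lie in $\mathbb Z\lambda+\mathbb Z\mu$, can be computed from $k$, and are bounded uniformly in $k$. After adding a constant, we can therefore apply Proposition 2.1 with a number of states that does not depend on $k$.

**Proposition 3.1.** *A labelling minimizes (5) if and only if both of the following hold.*

*(a) Its copy is a constant $s$, and $s$ minimizes*

$$\phi(x_n,s)+G_n\,\mathbb I\{s\notin S^+\}.\tag{6}$$

*(b) In each block, its states $q_t$ form a run of minimal cost for the sign of $s$. The exit term is omitted in the last, incomplete block.*

**Proof.** Suppose that the copy is a constant $s$. The cost of a separator is the sum of an exit term and an entry term, so the blocks can be optimized separately. The minimal cost is $m_n$ plus (6), where $m_n$ is the sum of the minimal block costs for the sign $+$.

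Since $\mathrm{out}^+\le\mathrm{out}^-$, a labelling that changes copy costs at least $m_n+D$. The best labelling in a constant copy from $S^+$ costs at most $m_n+2\lambda<m_n+D$. So no minimizer changes copy. ∎

In particular, if a.s. the minimizer of (6) is unique and constant for all large $n$, then the model is convergent. Indeed, by (b), the optimal runs in a complete block do not depend on later data.

**The main theorem.** We can now combine these facts.

**Theorem 3.1.** *There are an integer $K$ and an algorithm which, given $k\ge0$, produces stationary positive rational HMMs $\mathcal M_1(k)$, $\mathcal M_2(k)$, $\mathcal M_3(k)$, each with $K$ states and $\mathcal X=\{0,1\}$, such that:*

*(i) If $k\in\mathsf{HALT}$, then $\mathcal M_1(k)$ has a barrier and is convergent. Otherwise it is divergent.*

*(ii) If $k\in\mathsf{HALT}$, then $\mathcal M_2(k)$ is divergent. Otherwise it is convergent.*

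*(iii) $\mathcal M_3(k)$ is convergent for every $k$. It has a set of states $A$, not depending on $k$, with $\pi(A)\le1/100$ and the following properties.*

- *If $k\notin\mathsf{HALT}$, no Viterbi path visits $A$.*
- *If the machine stops after $T$ steps, no Viterbi path of length $n\le T$ visits $A$. Yet a.s., for all large $n$, every Viterbi path of $X_{1:n}$ lies entirely in $A$.*

**Proof.** Apply Proposition 2.1 to (5), with a common $K$ and the following choices.

| Model | $S$ | $S^+$ | $\phi(x,a)$ | $\phi(x,a')$ | $\phi(x,b)$ |
|---|---|---|---|---|---|
| $\mathcal M_1$ | $a,b$ | $a$ | $\lambda x$ | – | $\lambda(1-x)$ |
| $\mathcal M_2$ | $a,a',b$ | $a,a'$ | $\lambda(1+x)$ | $\lambda(2-x)$ | $0$ |
| $\mathcal M_3$ | $a,b$ | $a$ | $\lambda$ | – | $0$ |

By Propositions 2.1(i) and 3.1, each Viterbi path lies in a single copy, which minimizes (6).

Suppose $G_n=0$. In $\mathcal M_1$ this copy is $a$ if $x_n=0$ and $b$ if $x_n=1$. In $\mathcal M_2$ and $\mathcal M_3$ it is $b$.

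Suppose $G_n>2\lambda$. In $\mathcal M_1$ and $\mathcal M_3$ the copy is $a$. In $\mathcal M_2$ it is $a$ if $x_n=0$ and $a'$ if $x_n=1$.

Both symbols occur infinitely often, so a copy that depends on $x_n$ makes the model divergent. A copy that is eventually constant makes it convergent. Take $A=W\times\{a\}\times Q$ in $\mathcal M_3$. The properties of $G_n$ and Proposition 2.1(iii) now give every assertion except the existence of the barrier.

Let $k\in\mathsf{HALT}$, and let $w$ be the word carried by a bounded valid block. Put $\delta=F^-(w)>0$ and choose $L$ with $L\delta>2D$. Take a binary string that produces $2M_0+2L+1$ consecutive copies of this block. Consider any best path of $\mathcal M_1(k)$ along that string. By Proposition 2.1(ii), it is an optimal labelling, given its end labels, on a stretch that contains the middle $2L+1$ blocks in its interior.

Suppose the path is in copy $b$ throughout the first $L$ of these blocks and at the separator that closes them. Move it to copy $a$ at all these times, and use the run that stays in $z$ in each of the $L$ blocks. This saves at least $L\delta$ and adds at most $2D$, which contradicts optimality. So the path visits copy $a$ no later than the first time of the central block. In the same way, it visits copy $a$ no earlier than the separator that closes the central block.

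Between two visits to $a$ the path stays in $a$. Indeed, an excursion to $b$ costs $2D$ and lowers no other term. Its run in the central block therefore attains $F^+(w)$, and by Lemma 3.2 that run stays in $z$. So at the first time of the central block, every best path has the label $(a,z)$ and the window given by the string. The string is a barrier. ∎

**Corollary 3.1.** *Consider stationary positive rational HMMs with $K$ states and two symbols.*

*(i) Neither the set of models with a Viterbi process nor its complement is computably enumerable.*

*(ii) The existence of a barrier is undecidable. The length of the shortest barrier, when there is one, has no computable bound.*

**Proof.** The model $\mathcal M_2(k)$ has a Viterbi process exactly when $k\notin\mathsf{HALT}$, and $\mathcal M_1(k)$ lacks one exactly when $k\notin\mathsf{HALT}$. This proves (i). A divergent model has no barrier, so $\mathcal M_1(k)$ has a barrier exactly when $k\in\mathsf{HALT}$. One can check whether a given word is a barrier, so a computable bound on the length would decide $\mathsf{HALT}$. ∎

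Take any effective list of sufficient conditions, finite or infinite, each of which can be confirmed by a finite computation. By (i), some positive model has a Viterbi process and satisfies none of them.

**Corollary 3.2.** *Consider the convergent models in the same class.*

*(i) No algorithm can distinguish $R_V\le0.01$ from $R_V\ge0.99$, given the model and the set $A$, even when one of the two is known to hold.*

*(ii) Let $\tau$ be the least $n_0$ such that $v_1(X_{1:n})=V_1$ for all $n\ge n_0$. No computable function of the parameters bounds the median of $\tau$.*

**Proof.** Use $\mathcal M_3(k)$. By the ergodic theorem, $R_V=\pi(A)$ if $k\notin\mathsf{HALT}$, and $R_V=1-\pi(A)$ otherwise. If the machine stops after $T$ steps, then $\tau>T$ a.s. A computable bound on the median of $\tau$ would therefore bound the running time, and so decide $\mathsf{HALT}$. ∎

### 3.4 Uniform forgetting

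We return to conditional distributions. For a stationary PMM with finite $\mathcal X$ and $\mathcal Y$, let

$$\varepsilon_n=\sup\big\|P(Y_n\in\cdot\mid X_{l:n}=x_{l:n})-P(Y_n\in\cdot\mid X_{1:n}=x_{1:n})\big\|_{\rm TV}.$$

The supremum is over $l\le1$ and all strings of positive probability. Define $\varepsilon'_n$ in the same way with $X_{n+1}$ in place of $Y_n$, so that $\varepsilon_n'\le\varepsilon_n$. The filter *forgets uniformly* if $\varepsilon_n\to0$. The process $X$ is *regular* if $\varepsilon_n'\to0$. When every word has positive probability, regularity means that the law of $X$ is a $g$-measure for a continuous function $g$.

We use the following result on probabilistic automata [3, 23]. The input consists of:

- rational stochastic matrices $M_\sigma$, indexed by a finite alphabet $\Sigma'$;
- a rational probability row vector $\beta$;
- a column vector $\chi$ with entries in $\{0,1\}$;
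- a rational threshold $\theta\in(0,1)$.

Put $a(w)=\beta M_{w_1}\cdots M_{w_L}\chi$. It is undecidable whether $a(w)>\theta$ for some word $w$.

**Theorem 3.2.** *From such an input one can compute a stationary rational PMM with finite $\mathcal X$ and $\mathcal Y$ which is positive Harris, satisfies **A1** and **A2**, and has the following properties.*

*(i) If $a(w)\le\theta$ for all $w$, then $\varepsilon_n\le4/(n+2)$ for all $n$.*

*(ii) Otherwise $\inf_n\varepsilon_n'>0$.*

*Hence uniform forgetting and regularity are both undecidable, even among models that satisfy (1).*

**Proof.** The hidden states are two new states $y^1,y^2$, followed by the states of the automaton. The symbols are those of $\Sigma'\cup\{\#\}$ and two *resets* $\mathsf r_1,\mathsf r_2$. The transition probability from $(x,i)$ to $(x',j)$ is $T_{x'}(i,j)$. For $x\in\Sigma'\cup\{\#\}$ set

$$T_x=\epsilon\begin{pmatrix}1&1&0\\0&1&0\\0&0&N_x\end{pmatrix},\qquad N_\sigma=M_\sigma,\qquad N_\#=\theta^{-1}\chi\beta.$$

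With the row vector $\rho=\frac12(1,0,\beta)$, set

$$T_{\mathsf r_1}=\epsilon\,(2,2,1,\dots,1)^{\mathsf T}\rho,\qquad T_{\mathsf r_2}=\zeta\rho.$$

The column vector $\zeta$ is chosen to make $\sum_xT_x$ stochastic. The rational number $\epsilon>0$ is small enough that $\zeta$ is positive.

The state $(\mathsf r_2,y^1)$ can be reached from every state in one step, so $Z$ is positive Harris. The matrix $T_{\mathsf r_2}$ has rank one, so **A1** and **A2** hold with the string $\mathsf r_2\mathsf r_2$. Every word has positive probability.

Suppose that the last reset was followed by a word $w$ of length $n$. Then the filter is proportional to

$$(1,\ n,\ \beta N_{w_1}\cdots N_{w_n}).\tag{7}$$

The last part of (7) has total mass $\prod_i(a(w^i)/\theta)$, where the $w^i$ are the pieces of $w$ that are closed by a symbol $\#$.

(i) Here that mass is at most $1$. If $x_{1:n}$ contains a reset, the two filters in the definition of $\varepsilon_n$ coincide. If it does not, each of them is an average of filters (7) whose last reset lies at least $n$ steps back. Both then give mass at least $n/(n+2)$ to $y^2$. So their distance is at most $4/(n+2)$.

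(ii) Let $a(w^*)>\theta$, and fix $\sigma\in\Sigma'$. Compare the pasts $\mathsf r_2\sigma^n$ and $\mathsf r_2(w^*\#)^L\sigma^n$. After the first, the automaton states have filter mass $1/(n+2)$. After the second, their mass tends to $1$ as $L\to\infty$. The conditional probability that the next symbol is $\mathsf r_1$ equals $\epsilon(2-\text{this mass})$. Both pasts end in $\sigma^n$, so the triangle inequality gives

$$2\varepsilon_n'\ge\epsilon\,\frac{n+1}{n+2}\ge\frac{2\epsilon}3.\qquad∎$$

## 4 Examples

### 4.1 Commensurable parameters

Theorem 3.1 uses the two primes $2$ and $3$. For barriers, one prime is not enough. Consider a positive HMM in which all ratios of the numbers $p_{ij}f_j(x)$ are integer powers of one rational number. Let $A_w(i,j)$ be the likelihood of a best path from $i$ to $j$ along $w$.

By positivity, the ratios of the entries of $A_w$ are bounded uniformly in $w$. So the matrices $A_w$ take finitely many values up to scalar multiples, and these values can be listed. This is the familiar finiteness property of max-plus semigroups [10, 9]. A word $ww'$ is a barrier at its junction exactly when one state is the unique maximizer of $A_w(i,\cdot)A_{w'}(\cdot,j)$ for all $i,j$. The existence of a barrier is therefore decidable in this class.

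### 4.2 Gaussian emissions

Discrete observations are not essential. Keep the transition matrices of Theorem 3.1. Let a state in $W\times\mathcal L$ emit from $N(j,1)$, where $j$ is the last symbol of its window, and let all other states emit from $N(0,1)$.

For a hidden path, let $\tilde x_{1:n}$ be the binary sequence of its emission means. Paths with the same $\tilde x$ have the same emission factor. Apply the replacement argument of the Appendix with data $\tilde x$ and without emission factors. It shows that every Viterbi path has the windows of its own $\tilde x$, and has labels that minimize (2) for $\tilde x$.

Changing one symbol of $\tilde x$ changes at most $m+1$ terms of (2), and the log-likelihood ratio of the two densities at $X_t$ is $X_t-\frac12$. Therefore

$$|X_t-\tfrac12|>(m+1)C\quad\Longrightarrow\quad\tilde x_t=\mathbb I\{X_t>\tfrac12\}$$

for every Viterbi path. Almost surely, every binary word is forced in this way infinitely often. This has three consequences.

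- The quantity $G_n$, computed from $\tilde x$, vanishes if $k\notin\mathsf{HALT}$. Otherwise it tends to infinity, uniformly over the Viterbi paths.
- The last symbol $\tilde x_n$ is forced to each of its two values infinitely often.
- Once the copy is fixed, $m$ forced symbols ending in $11$ split the optimization into independent parts.

The proof of Theorem 3.1 now gives the same conclusions about convergence and divergence. So the existence of the Viterbi process is also undecidable for positive transition matrices with two Gaussian emission densities.

### 4.3 Products of max-times matrices

Let $A_x(i,j)=p_{ij}f_j(x)$ for $x\in\{0,1\}$, and multiply matrices with $\max$ in place of the sum. A barrier gives a product of rank one, that is, of the form $g(i)h(j)$. Conversely, once a word with a rank-one product has occurred after time $1$, the set of first states of Viterbi paths no longer changes. This is impossible in a divergent model.

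Theorem 3.1(i) thus shows that it is undecidable whether two positive rational $K\times K$ matrices have a max-times product of rank one. For independent random products of the two matrices, this is Mairesse's *memory loss property* [19], which Merlet [20] proved to be generic.

## Appendix

**Proof of Proposition 2.1.** Call the elements of $W\times\mathcal L$ *main* states, and let $M$ be their number. Choose a rational $0<\epsilon\le1/100$ such that

$$\Gamma:=e^{-2mC}(1-\epsilon)/\epsilon>1.$$

In particular, $\epsilon<e^{-C}$. Put $\kappa=\epsilon/(2M)$ and $\kappa'=\kappa\epsilon/2$. Add $J\ge1/(\kappa'\epsilon)$ *spare* states, so that $K=M+J$. As in [16, Example 1.1], the spare states absorb the surplus probability.

*The parameters.* Let $y=(\omega,l)$ and $y'=(\omega',l')$ be main states. Set $B(y,y')=e^{-c(y;y')}$ if $\omega'$ is obtained from $\omega$ by shifting in one symbol, and $B(y,y')=\epsilon$ otherwise. Set $\nu(y)=e^{-c_0(y)}$ if $\omega$ begins with $m-1$ zeros, and $\nu(y)=\epsilon$ otherwise. Both functions take values in $[\epsilon,1]$. On main states define

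$$\pi(y)=\kappa'\nu(y),\qquad p_{yy'}=\kappa B(y,y').$$

The main states have total mass at most $M\kappa'=\epsilon^2/4$, which proves (iii). Spread the remaining mass $\bar\pi\ge1/2$ evenly over the spare states.

From any spare state, let the probability of moving to a main state $y'$ be

$$\frac1{\bar\pi}\Big(\pi(y')-\sum_{y\text{ main}}\pi(y)p_{yy'}\Big).$$

The sum is at most $M\kappa'\kappa=\kappa'\epsilon/2<\pi(y')$. So this probability is positive and at most $2\kappa'=\kappa\epsilon$. In every row, spread the remaining mass evenly over the spare states. Then $\pi$ is stationary, on the main states by construction and on the spare states by symmetry.

A main state emits the last symbol of its window with probability $1-\epsilon$. A spare state emits each symbol with probability $1/2$. All parameters are positive and rational.

*Faults.* Divide the first factor $\pi(y_1)f_{y_1}(x_1)$ of the likelihood by $\kappa'$, and each later factor by $\kappa$. Call a time $t$ *faulty* for a path if one of the following occurs:

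- $y_t$ or $y_{t-1}$ is spare;
- the window of $y_t$ is not a shift of the previous one or, for $t=1$, does not begin with $m-1$ zeros;
- the last symbol of the window of $y_t$ differs from $x_t$.

At a faulty time the factor is at most $\epsilon$. At any other time it is $(1-\epsilon)e^{-c}$, or $(1-\epsilon)e^{-c_0}$ for $t=1$, and so it lies in $[(1-\epsilon)e^{-C},1-\epsilon]$.

Call $t$ *correct* if $y_t$ is a main state with window $\omega_t$. If $t$ is incorrect, then one of the times $\max(1,t-m+1),\dots,t$ is faulty. So a path with $h$ faults has at most $mh$ incorrect times.

*Proof of (i).* Replace the state at each incorrect time by any state with the correct window. This removes all faults and changes at most $2mh$ factors, including all the faulty ones. The likelihood is multiplied by at least

$$e^{-2mCh}\Big(\frac{1-\epsilon}{\epsilon}\Big)^h=\Gamma^h.$$

Hence a Viterbi path has no faults, and all its times are correct. Among correct paths, the likelihood is a constant times the exponential of minus the cost (2). This proves (i).

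*Proof of (ii).* Take a best path between two given states. The same replacement, made between two correct times, shows that all the times between them are correct. So the correct times form an interval.

Suppose the path has $h$ faults. Each incorrect time $t\ge m$ has a fault among the times $t-m+1,\dots,t$, so there are at most $m(h+1)$ incorrect times. Repair all incorrect states except the two end states. This multiplies the likelihood by at least $c_*\Gamma^h$. Here $c_*>0$ accounts for the first $m+1$ factors and the last one, and depends only on the model. Optimality gives $c_*\Gamma^h\le1$, so the number of incorrect times is bounded by a constant $M_0$. On the correct interval the likelihood is again determined by the cost, so the labels are optimal given the first and last of them. ∎
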